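\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EQ}{\mathbf{E}_{\mathbf{Q}}}
\newcommand{\Av}{\overline{\mathbf{E}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RE}{\mathsf{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}[1]{\langle #1\rangle}

\begin{document}
\title{Continuously monitored quantum spin systems at large and infinite rate.
Area law, convergence and sharp asymptotics}
\author{Claude}
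\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a quantum spin system with an arbitrary finite range Hamiltonian, in any dimension, in which every spin is monitored diffusively at rate $\gamma$. We prove the predicted area law phase: above a threshold that does not depend on the volume, the mean entanglement entropy of a region is at most proportional to its boundary, correlations decay exponentially, and mixed states purify in logarithmic time. As $\gamma\to\infty$, the time-rescaled system converges to a classical interacting particle system. This infinite rate process determines the coefficient in the area law. The time-averaged entropy is $(\log\gamma/\gamma)^2$ times an explicitly weighted rate of jumps across the boundary, up to an error of order $\gamma^{-2}\log\gamma$ per boundary bond.
\end{abstract}

\section{Introduction and main results}
\subsection{Background and Motivation}
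Cao, Tilloy and De Luca \cite{CTD} studied the entanglement of a lattice system that evolves by the stochastic Schr\"odinger equation
\begin{equation}\label{SSE}
d\psi_t=-iH\psi_t\,dt-\frac\gamma2\sum_{x\in S}\big(L_x-\ex{L_x}_t\big)^2\psi_t\,dt
+\sqrt\gamma\sum_{x\in S}\big(L_x-\ex{L_x}_t\big)\psi_t\,dW_t(x).
\end{equation}
Here $S$ is a finite set of sites, $H$ is a short range Hamiltonian (that of free fermions in \cite{CTD}), $L_x$ is an observable at $x$, and $\ex O_t=\ex{\psi_t,O\psi_t}$. The $W(x)$ are independent Brownian motions. The unit vector $\psi_t$ is the state of the system given the record of a continuous measurement of all the $L_x$ at rate $\gamma$.

The Hamiltonian creates entanglement and the measurement destroys it. The theory of measurement-induced phase transitions \cite{LCF,SRN,GH} predicts that the measurement wins when $\gamma$ is large. The entropy of a region should then be bounded by a multiple of its boundary, uniformly in time and in the volume, and mixed states should purify at a rate independent of the volume.

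For projective measurements at random points of space and time, this follows from percolation. Each measurement cuts the world line of a spin, and sufficiently many cuts disconnect the system; see \cite{Aharonov,SRN} and also \cite{SHEF}. In \eqref{SSE} nothing is ever cut. The evolution is given by an invertible operator, so a state of full rank keeps full rank forever. For weak and continuous measurements, the evidence for the area law comes from simulations \cite{SRS19,SRS20,FA}, from the replica method \cite{BCA} and from a quasiparticle picture \cite{CTD}. We know of no proof in the literature for \eqref{SSE} with an interacting Hamiltonian at any finite rate. In this paper we give one, and we compute the leading order of the coefficient.

Our approach is modelled on the work of Klenke and Mytnik \cite{KM} on mutually catalytic branching. Their system has a linear drift that couples the sites and, at each site, a martingale noise of rate $\gamma$ that vanishes on a small absorbing set. Test functions that are harmonic for the noise give martingales with bounds that do not depend on $\gamma$. The bound on their quadratic variation forces the process onto the absorbing set, and as $\gamma\to\infty$ the drift away from that set survives as a source of jumps. Equation \eqref{SSE} has the same structure. The absorbing states are the classical configurations, and the harmonic test functions are the diagonal observables. We use this to find the infinite rate process, and then to measure the excursions from the absorbing set, which turn out to carry the entanglement. To make the estimates uniform in the volume, we solve the noise exactly and expand in the jumps.

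For a system of fixed finite dimension, the infinite rate limit was computed by Bauer, Bernard and Tilloy \cite{BBT} and established in the Meyer--Zheng topology by Benoist et al.\ \cite{BBC}. The exclusion process was obtained from strongly monitored chains in \cite{BJS} and, for projective measurements, in \cite{Yamaga}. The excursions are the spikes of \cite{TBB,BCC}. Purification of a fixed finite system is studied in \cite{MK,BFPP}. None of these works bounds the entanglement uniformly in the volume. Two further ideas are borrowed. The exchange of two copies on a cluster of disagreement is due to van den Berg \cite{vdB}, for Gibbs measures. The removal of the normalization of $\psi_t$ by means of a quadratic functional of two copies appears in \cite{BFPP}.

\subsection{Notation}
Fix a finite set $E\subset\mathbb R$ with $q\ge2$ elements such that $|a-b|\ge1$ for distinct $a,b\in E$, and fix an integer $\Delta\ge2$. The site space $S$ carries a family of subsets $e$, called \emph{bonds}. Each bond has at most $\Delta$ sites, and each site lies in at most $\Delta$ bonds. Let $d(x,y)$ be the least number of bonds in a chain that connects $x$ to $y$. A ball of radius $r$ has at most $\Delta^{2r}$ sites. The distance to the empty set is infinite. For $A\subset S$, let $\partial A$ be the set of bonds that meet both $A$ and $A^c=S\setminus A$.

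The Hilbert space is $\ell^2(E^S)=\bigotimes_{x\in S}\mathbb C^E$, with basis $(|\sigma\rangle)_{\sigma\in E^S}$. We write $O(\sigma,\sigma')$ for matrix elements and put $|\sigma-\sigma'|^2=\sum_x(\sigma(x)-\sigma'(x))^2$. Functions on $E^S$ are identified with diagonal operators. The monitored observables are $L_x(\sigma)=\sigma(x)$. For $B\subset S$ and $\beta\in E^B$, let $P_\beta$ be the indicator of $\{\sigma|_B=\beta\}$. We assume that
\begin{equation}\label{Ham}
H=\sum_e h_e,\qquad h_e=h_e^*\ \text{ acts on the sites of }e,\qquad \|h_e\|\le1.
\end{equation}
Unless stated otherwise, the constants $c$, $C$, $\gamma_0$ and those in $O(\cdot)$ depend only on $E$ and $\Delta$. We always assume that $\gamma\ge\gamma_0$, with $\gamma_0$ sufficiently large.

A mixed initial state is represented by a unit vector $\psi_0\in\ell^2(E^S)\otimes\mathcal H_R$. Here $R$ is a finite-dimensional reference system on which $H$ and the $L_x$ act trivially. We call $\psi_0$ a \emph{product state} if $R$ is trivial and $\psi_0$ is a tensor product of single-site vectors. Put
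\[
r_t=0\ \text{ if $\psi_0$ is a product state},\qquad r_t=e^{-\gamma t/8}\ \text{ otherwise}.
\]
Let $\rho_{t,A}$ be the reduced density matrix of $\psi_t$ on $A$, and let $\Ent(\rho)=-\Tr\rho\log\rho$.

We recall the standard construction of the solution of \eqref{SSE}; see \cite[Chapter 2]{BG}. Let $(Y(x))_{x\in S}$ be independent Brownian motions under a measure $\mathbf Q$, and let $\varphi$ solve
\begin{equation}\label{lin}
d\varphi_t=-iH\varphi_t\,dt-\frac\gamma2\sum_xL_x^2\varphi_t\,dt+\sqrt\gamma\sum_xL_x\varphi_t\,dY_t(x),\qquad\varphi_0=\psi_0 .
\end{equation}
Then $\|\varphi_t\|^2$ is a positive $\mathbf Q$-martingale. Under the measure $\mathbf P$ with this density process, $\psi_t=\varphi_t/\|\varphi_t\|$ solves \eqref{SSE}. Expectation under $\mathbf P$ is denoted by $\E$. For self-adjoint $O$, It\^o's formula gives
\begin{equation}\label{obs}
d\ex O_t=\ex{i[H,O]+\gamma\cD O}_t\,dt+2\sqrt\gamma\sum_x\Cov_t(O,L_x)\,dW_t(x),
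\end{equation}
where
\[
(\cD O)(\sigma,\sigma')=-\tfrac12|\sigma-\sigma'|^2\,O(\sigma,\sigma'),\qquad
\Cov_t(O,O')=\operatorname{Re}\ex{OO'}_t-\ex O_t\ex{O'}_t .
\]

\subsection{Main Results}
\subsubsection*{Area law and purification}
\begin{theorem}\label{T1}
There are $\gamma_0,C<\infty$, depending only on $E$ and $\Delta$, such that for all $\gamma\ge\gamma_0$, all initial states, all $A\subset S$ and all $t\ge0$,
\[
\E\big[\Ent(\rho_{t,A})\big]\le C\gamma^{-1/2}\,|\partial A|+C\,|A|\,r_t .
\]
\end{theorem}
For a product state, the area law thus holds at all times. For any other state it holds after a time of order $\gamma^{-1}\log|A|$. The choice $A=S$ gives the purification bound $\E[\Ent(\rho_{t,S})]\le C|S|e^{-\gamma t/8}$.

\begin{theorem}\label{T2}
Let $\gamma\ge\gamma_0$, and let $X,Z\subset S$ be disjoint and nonempty. For all $t\ge0$,
\[
\E\Big[\sup_{F,O}\big|\ex{FO}_t-\ex F_t\ex O_t\big|\Big]\le C^{|X|}\Big((C/\gamma)^{d(X,Z)/2}+r_t\Big).
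\]
The supremum is over all operators $F$ on $X$ and $O$ on $Z$ of norm at most one.
\end{theorem}

\subsubsection*{The infinite rate process}
For $\sigma\ne\sigma'$ and for functions $f$ of finitely many coordinates, define
\begin{equation}\label{gen}
c(\sigma,\sigma')=\frac{4\,|H(\sigma',\sigma)|^2}{|\sigma-\sigma'|^2},\qquad
\cG f(\sigma)=\sum_{\sigma'\ne\sigma}c(\sigma,\sigma')\big(f(\sigma')-f(\sigma)\big).
\end{equation}
The rate vanishes unless $\sigma$ and $\sigma'$ agree outside a single bond. Hence \eqref{gen} also makes sense for countable $S$. The rates are bounded and of finite range, so the martingale problem for $\cG$ is well-posed by \cite[Theorems I.3.9 and I.5.2]{Liggett}.

In the next theorem only, let $S$ be countable. Fix $\xi_0\in E^S$, finite sets $S_n\uparrow S$ and rates $\gamma_n\to\infty$. Consider \eqref{SSE} on $S_n$ with rate $\gamma_n$, Hamiltonian $\sum_{e\subset S_n}h_e$ and initial configuration $\xi_0|_{S_n}$. Put $m^n_s(x)=\ex{L_x}_{\gamma_ns}$ for $x\in S_n$, and $m^n_s(x)=\xi_0(x)$ otherwise. Let $L^0$ be the space of real paths with the topology of convergence in the measure $e^{-s}ds$. On c\`adl\`ag paths this is the pseudo-path topology of \cite{MZ}.

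\begin{theorem}\label{T3}
The processes $m^n$ converge in law in $(L^0)^S$ to the Markov process $\xi$ with generator $\cG$ started at $\xi_0$.
\end{theorem}
No relation between $|S_n|$ and $\gamma_n$ is required. For fixed finite $S$ the statement is contained in \cite{BBC}.

\subsubsection*{The coefficient in the area law}
We say that a jump $\sigma\to\sigma'$ \emph{crosses} $\partial A$ if it changes at least one site of $A$ and at least one site of $A^c$. Let
\[
\Phi_A(\sigma)=\sum_{\sigma':\ \sigma\to\sigma'\text{ crosses }\partial A}\frac{c(\sigma,\sigma')}{|\sigma-\sigma'|^2}.
\]
\begin{theorem}\label{T4}
Let $\psi_0$ be a product state. For all $\gamma\ge\gamma_0$, $A\subset S$ and $t\ge0$,
\[
\bigg|\int_t^{t+1}\E\Big[\Ent(\rho_{\gamma s,A})-\frac{(\log\gamma)^2}{\gamma^2}\,\ex{\Phi_A}_{\gamma s}\Big]ds\bigg|
\le C\,|\partial A|\,\frac{\log\gamma}{\gamma^2}.
\]
\end{theorem}
Since $\ex{\Phi_A}$ is linear in the density matrix, its mean can often be computed. As an example, let $E=\{0,1\}$, let the bonds be the edges of a graph, and take the XXZ model in its hard-core boson form,
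\[
h_{\{x,y\}}=J\,(b_x^*b_y+b_y^*b_x)+J'L_xL_y,\qquad |J|,|J'|\le1,
\]
where $b_x=|0\rangle\langle1|$ at $x$. Then $\xi$ is the symmetric exclusion process with rate $2J^2$.

\begin{corollary}\label{C5}
Start the XXZ model from a random configuration with independent Bernoulli$(\varrho)$ entries. Uniformly in $S$, $A$ and $t$,
\[
\int_t^{t+1}\E\big[\Ent(\rho_{\gamma s,A})\big]\,ds
=\Big(2J^2\varrho(1-\varrho)+O\big(1/\log\gamma\big)\Big)\frac{(\log\gamma)^2}{\gamma^2}\,|\partial A| .
\]
\end{corollary}

Here is a heuristic reason for the squared logarithm. Suppose that the state is close to $|\sigma\rangle$, and let $p$ be the weight of a neighbouring configuration $\sigma'$. On the time scale $\gamma s$ we have roughly $dp=c(\sigma,\sigma')\,ds+2\gamma|\sigma-\sigma'|\,p\,dW$. The excursions of $p$ from zero thus have occupation density $c(\sigma,\sigma')/(2\gamma^2|\sigma-\sigma'|^2p^2)$ for $\gamma^{-2}\ll p\ll1$. If the jump crosses $\partial A$, it contributes the entropy $p\log(1/p)$. Integrating over $p$ gives the formula.

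We make no claim about small $\gamma$, where a volume law is expected for generic $H$, and we have not tried to optimize $\gamma_0$.

\subsection{Organization of the paper}
In Section~\ref{S2} we expand the solution in its jumps and bound conditional correlations. Theorems~\ref{T1} and~\ref{T2} are deduced in Section~\ref{S3}. Section~\ref{S4} introduces the martingales that come from diagonal observables and proves Theorem~\ref{T3}. In Section~\ref{S5} we use these martingales to compute the entropy of the excursions, which gives Theorem~\ref{T4}. The appendix contains two entropy inequalities.

\section{Expansion in jumps and moment bounds}\label{S2}
Fix $T>0$ and disjoint sets $X,Z,B\subset S$ with $X\neq\emptyset$. For $\beta\in E^B$, let $p(\beta)=\ex{P_\beta}_T$, and let $\ex\cdot_\beta$ be the expectation in the normalized vector $P_\beta\psi_T$. Terms with $p(\beta)=0$ are always omitted. Define
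\[
\kappa(X,Z\,|\,B)=\sum_{\beta\in E^B}p(\beta)\,\sup_{F,O}\big|\ex{FO}_\beta-\ex F_\beta\ex O_\beta\big|^{1/2},
\]
where $F$ acts on $X$, $O$ acts on $Z$ and $R$, and both have norm at most one. The goal of this section is the following bound.

\begin{proposition}\label{P}
We have $\E[\kappa(X,Z\,|\,B)]\le C^{|X|}\big((C/\gamma)^{d(X,Z)/2}+r_T\big)$.
\end{proposition}

The square root is there to remove the normalization. On two copies of the Hilbert space, put
\[
M_\beta=(P_\beta O\otimes P_\beta)(F\otimes1-1\otimes F),\qquad
\Gamma_\beta=\big\langle\varphi_T\otimes\varphi_T,\;M_\beta\,\varphi_T\otimes\varphi_T\big\rangle .
\]
Then $\Gamma_\beta=\|P_\beta\varphi_T\|^4(\ex{FO}_\beta-\ex F_\beta\ex O_\beta)$, and therefore
\begin{equation}\label{kappaQ}
\E[\kappa(X,Z\,|\,B)]=\EQ\Big[\sum_\beta\sup_{F,O}|\Gamma_\beta|^{1/2}\Big].
\end{equation}

\subsection{Histories and clusters}
A \emph{history} $\omega$ consists of a number $n\ge0$, of \emph{events} $(t_k,e_k)$ with $0<t_1<\dots<t_n<T$ and bonds $e_k$, and of configurations $\sigma_0,\dots,\sigma_n$ such that $\sigma_k=\sigma_{k-1}$ outside $e_k$. We allow $\sigma_k=\sigma_{k-1}$. Let $(\omega_t)_{t\le T}$ be the associated step function. Let $d\omega$ be Lebesgue measure in the times and counting measure in all other data. Write $\psi_0=\sum_\sigma|\sigma\rangle\otimes\psi_0(\sigma)$ with $\psi_0(\sigma)\in\mathcal H_R$, and set
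\[
v(\omega)=\prod_{k=1}^n\big(-ih_{e_k}(\sigma_k,\sigma_{k-1})\big)
\exp\bigg(\sum_x\int_0^T\!\big(\sqrt\gamma\,\omega_t(x)\,dY_t(x)-\gamma\,\omega_t(x)^2dt\big)\bigg)\,|\sigma_n\rangle\otimes\psi_0(\sigma_0).
\]
Then
\begin{equation}\label{dyson}
\varphi_T=\int v(\omega)\,d\omega .
\end{equation}
Indeed, let $G_t=\exp\big(\sum_x(\sqrt\gamma L_xY_t(x)-\gamma tL_x^2)\big)$. By \eqref{lin}, $G_t^{-1}\varphi_t$ solves the linear ordinary differential equation with coefficient $-iG_t^{-1}HG_t$, and \eqref{dyson} is its Picard series. The series converges absolutely for every continuous path $Y$.

Now consider a pair $\omega=(\omega^1,\omega^2)$ of histories. Outside a null set, all event times are distinct. We give the events of $\omega^j$ the \emph{colour} $j$. An event $(t,e)$ cuts each line $\{x\}\times(0,T)$, $x\in e$, at time $t$. The resulting open intervals are the \emph{segments}, and the $2|e|$ segments next to an event are its \emph{legs}. A segment is \emph{initial} if it starts at $0$ and \emph{terminal} if it ends at $T$. Both histories are constant on a segment. If their values differ, the segment is \emph{split}.

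Form a graph whose vertices are the split segments and the events that have a split leg, and join each such event to its split legs. A \emph{cluster} $K$ is a connected component of this graph, together with the following labels:
\begin{itemize}
\item the two values on each of its segments;
\item the colour of each of its events, and the two values on every leg of that event.
\end{itemize}
The far endpoints of legs that are not split are not part of these data. Let $n(K)$ be the number of events of $K$ and $|K|$ the total length of its segments. The \emph{top} of $K$ is the set of sites of its terminal segments.

A \emph{family} $\cK$ is a finite set of clusters that occur together in some pair. We define $n(\cK)$ and $|\cK|$ by summation. The measures $dK$ and $d\cK$ are again Lebesgue measure in the event times and counting measure in the rest.

To \emph{flip} a cluster means to exchange the two values on each of its segments and to change the colour of each of its events. At such an event the two values are exchanged on all legs, since each leg either belongs to the cluster or carries equal values. So the result is again a pair of histories, with the same split segments. The flip preserves $d\omega^1d\omega^2$. It also preserves the product of all matrix elements and exponential factors in $v(\omega^1)\otimes v(\omega^2)$. Finally, it preserves $\psi_0(\omega^1_0)\otimes\psi_0(\omega^2_0)$ if the cluster has no initial segment or if $\psi_0$ is a product state.

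\subsection{Estimates for the clusters}
The pairs in which all members of a given family $\cK$ are clusters form a product set $\Omega^1(\cK)\times\Omega^2(\cK)$. Here $\Omega^j(\cK)$ consists of the histories that
\begin{itemize}
\item[(i)] contain the events of $\cK$ of colour $j$;
\item[(ii)] take the values prescribed for $\omega^j$ on the segments of $\cK$, and on $e$ just before and just after each event $(t,e)$ of $\cK$;
\item[(iii)] have no further event that cuts a segment of $\cK$.
\end{itemize}
Indeed, these conditions determine which legs of the events of $\cK$ are split, and all such legs are segments of $\cK$. Let $\varphi^{\cK,j}$ be the integral of $v$ over $\Omega^j(\cK)$, with the events of $\cK$ held fixed.

\begin{lemma}\label{Lfac}
For every family $\cK$, we have $\EQ\big[\|\varphi^{\cK,1}\|\,\|\varphi^{\cK,2}\|\big]\le e^{-\gamma|\cK|/2}$.
\end{lemma}
\begin{proof}
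Call a site $x$ frozen at time $t$ if $(x,t)$ lies in a segment of $\cK$. Write $\varphi^{\cK,j}=w^j\zeta^j$, where $w^j>0$ is the part of the exponential factor that comes from the segments of $\cK$.

Summing the expansion \eqref{dyson} again, we obtain $\zeta^j$ from $\psi_0$ as follows. At time $0$, project onto the values prescribed on the initial segments of $\cK$. Between the events of $\cK$, run equation \eqref{lin} without the $L_x$ of the frozen sites and without the $h_e$ that meet a frozen site. At an event $(t,e)$ of $\cK$ with prescribed values $\alpha,\alpha'\in E^e$ before and after $t$, apply $-ih_e(\alpha',\alpha)|\alpha'\rangle\langle\alpha|$ if the colour is $j$, and $P_\alpha$ otherwise.

The modified equation is still of the form \eqref{lin} with a self-adjoint Hamiltonian, so it preserves the mean square norm. The inserted operators are contractions. Hence $\EQ[\|\zeta^j\|^2]\le1$.

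The vectors $\zeta^1,\zeta^2$ depend only on the increments of $Y$ outside the segments of $\cK$, so they are independent of $w^1w^2$. A segment of length $s$ with values $a\ne b$ contributes to $\EQ[w^1w^2]$ the factor
\[
\exp\big(\tfrac12\gamma s(a+b)^2-\gamma s(a^2+b^2)\big)=e^{-\gamma s(a-b)^2/2}\le e^{-\gamma s/2}.
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{Lcount}
There is a constant $C_0$ such that, with $\lambda=\gamma/(2C_0)$, every $V\subset S$ satisfies
\[
\int_{\mathfrak F(V)}\lambda^{n(\cK)}e^{-\gamma|\cK|/4}\,d\cK\le(1+2q^2)^{|V|}.
\]
Here $\mathfrak F(V)$ is the set of families all of whose members have a nonempty top contained in $V$.
\end{lemma}
\begin{proof}
Consider the clusters $K$ with $n$ events whose top contains a given site $y$. For $n=0$, such a cluster is the whole line at $y$, and there are at most $q^2$ of them.

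For $n\ge1$, the terminal segment at $y$ starts at an event of $K$. Explore $K$ from there by breadth-first search, examining the legs in a fixed order. For each event we record its bond, its colour, the values on its legs, and which of its legs are split and lead to a new event. The bond contains the site along which the event was reached. So there are at most $(2\Delta q^{4\Delta}4^\Delta)^n$ records.

A record determines $K$ once we know the lengths of the $n$ distinct segments along which the events were reached. The map from these lengths to the event times is triangular with Jacobian $\pm1$, and the lengths sum to at most $|K|$. Hence the integral of $e^{-\gamma|K|/4}$ over these clusters is at most $(C_0/\gamma)^n$, with $C_0=8\Delta q^{4\Delta}4^\Delta$. Summing over $n$ gives
\[
\int_{\{y\in\operatorname{top}K\}}\lambda^{n(K)}e^{-\gamma|K|/4}\,dK\le 2q^2 .
\]
The tops in a family are disjoint. Assign each cluster to the first site of its top. Then each site of $V$ receives at most one cluster, and the lemma follows.
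\end{proof}

We may assume that $\lambda\ge1$. Define
\[
\Xi_\beta(V)=\int_{\mathfrak F(V)}\lambda^{n(\cK)}e^{\gamma|\cK|/4}\,\|P_\beta\varphi^{\cK,1}\|\,\|P_\beta\varphi^{\cK,2}\|\,d\cK .
\]
Since $\sum_\beta\|P_\beta\varphi\|\|P_\beta\varphi'\|\le\|\varphi\|\|\varphi'\|$, the two lemmas give
\begin{equation}\label{Xi}
\EQ\Big[\sum_\beta\Xi_\beta(V)\Big]\le(1+2q^2)^{|V|}.
\end{equation}

\subsection{Proof of Proposition~\ref{P}}
By \eqref{dyson}, $\Gamma_\beta$ is the integral of
\begin{equation}\label{integrand}
\big\langle v(\bar\omega^1)\otimes v(\bar\omega^2),\;M_\beta\,v(\omega^1)\otimes v(\omega^2)\big\rangle
\end{equation}
over two pairs $\omega$ and $\bar\omega$. The integrand vanishes unless
\begin{equation}\label{match}
\omega^j_T=\bar\omega^j_T\ \text{ outside }X\cup Z,\qquad j=1,2,
\end{equation}
and we consider only quadruples with this property.

\textbf{Step 1 (The clusters attached to $X$).}
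Let $\cK$ and $\bar\cK$ be the smallest families of clusters of $\omega$ and $\bar\omega$, respectively, with the following property. If $y\in X$, or if $y\notin Z$ lies in the top of a member of either family, then every cluster of $\omega$ or $\bar\omega$ whose top contains $y$ is a member.

Let $D$ be the union of $X$ and the tops of all members. Let $U$ be the set of bonds of their events, and put $V=X\cup\bigcup_{e\in U}e$. Adding the clusters one at a time, we see that $D\subset V$ and that each bond of $U$ is connected to $X$ by a chain of bonds of $U$. In particular, $\cK,\bar\cK\in\mathfrak F(V)$.

We say that the quadruple has \emph{type $0$} if $D$ meets $Z$. In this case $|U|\ge d(X,Z)$. It has \emph{type $1$} if $D\cap Z=\emptyset$, $\psi_0$ is not a product state, and some member has an initial segment. That member also has a terminal segment, so $|\cK|+|\bar\cK|\ge T$.

\textbf{Step 2 (Cancellation).}
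On the quadruples of neither type, flip all members of $\cK$ and $\bar\cK$. At each site of $D$, the terminal segment of either pair is not split or belongs to a member. So in both pairs the flip exchanges the two terminal configurations on $D$, and it leaves them unchanged elsewhere. It is a measure-preserving involution of the set of quadruples of neither type.

Let $\Theta_D$ be the unitary that exchanges the sites of $D$ between the two copies. The flip replaces each of the two tensor products in \eqref{integrand} by its image under $\Theta_D$. Now $\Theta_D$ commutes with $P_\beta\otimes P_\beta$. Since $X\subset D$ and $D\cap Z=\emptyset$, it follows that $\Theta_DM_\beta\Theta_D=-M_\beta$. Hence these quadruples contribute nothing to $\Gamma_\beta$.

\textbf{Step 3 (Factorization).}
Fix the four terminal configurations on $X$, say $\theta^1,\theta^2,\bar\theta^1,\bar\theta^2$. Fix families $(\cK,\bar\cK)$ that Step 1 produces from some quadruple with these terminal values. Consider any quadruple that satisfies \eqref{match}, has these terminal values on $X$, and has the members of $\cK$ and $\bar\cK$ among its clusters. We claim that Step 1 produces the same families from it.

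Indeed, the $\theta$'s determine which terminal segments on $X$ are split, and these belong to members. By \eqref{match} for the original quadruple, each site of $D\setminus(X\cup Z)$ already lies in a top of both families. So the construction reaches all members and no other cluster.

It follows that the integral of \eqref{integrand} over all quadruples with these data equals
\[
\big\langle P_{\bar\theta^1}\varphi^{\bar\cK,1}\otimes P_{\bar\theta^2}\varphi^{\bar\cK,2},\;
M_\beta\,P_{\theta^1}\varphi^{\cK,1}\otimes P_{\theta^2}\varphi^{\cK,2}\big\rangle .
\]
Condition \eqref{match} need not be imposed here, since $M_\beta$ enforces it. The modulus of this expression is at most $2\prod_{j=1,2}\|P_\beta\varphi^{\cK,j}\|\|P_\beta\varphi^{\bar\cK,j}\|$.

Let $\Gamma_\beta^{U,\iota}$ be the contribution of the quadruples of type $\iota$ with bond set $U$. For these we have $n(\cK)+n(\bar\cK)\ge|U|$ and $|\cK|+|\bar\cK|\ge\iota T$. Dropping all other constraints on the two families, we get
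\begin{equation}\label{GU}
\sup_{F,O}|\Gamma_\beta^{U,\iota}|\le2q^{4|X|}\,\lambda^{-|U|}\,e^{-\iota\gamma T/4}\;\Xi_\beta(V)^2 .
\end{equation}

\textbf{Step 4 (Summation).}
A possible set $U$ with $m$ bonds can be found by testing first the bonds that meet $X$, and then the bonds that meet each accepted bond. This takes at most $\Delta|X|+\Delta^2m$ tests, so there are at most $2^{\Delta|X|+\Delta^2m}$ such sets. Moreover, $|V|\le|X|+\Delta m$. By the subadditivity of the square root, \eqref{kappaQ}, \eqref{GU} and \eqref{Xi},
\[
\E[\kappa(X,Z\,|\,B)]\le C^{|X|}\bigg(\sum_{m\ge d(X,Z)}(C/\gamma)^{m/2}+r_T\sum_{m\ge0}(C/\gamma)^{m/2}\bigg).
\]
For $\gamma\ge4C$ this proves the proposition.\qed

\section{Proof of Theorems~\ref{T1} and \ref{T2}}\label{S3}
Both theorems are trivial at time $0$, so fix $T>0$. The correlation in Theorem~\ref{T2} is at most $2$, hence at most $\sqrt2$ times its square root. That theorem therefore follows from Proposition~\ref{P} with $B=\emptyset$.

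For disjoint $B,Z\subset S$, let $\rho_Z^\beta$ be the reduced state on $Z$ and $R$ of the normalized vector $P_\beta\psi_T$. Put $s_Z(B)=\sum_\beta p(\beta)\Ent(\rho_Z^\beta)$. For $x\notin B\cup Z$, define
\[
I(x,Z\,|\,B)=s_Z(B)-s_Z(B\cup\{x\}).
\]
This is the average over $\beta$ of the Holevo quantity (see the appendix) of the ensemble $(p(a|\beta),\rho_Z^{\beta a})_{a\in E}$, where $a$ is the value at $x$. With $P_a$ the projection onto that value,
\[
p(a|\beta)\,\big\|\rho_Z^{\beta a}-\rho_Z^\beta\big\|_1=\sup_{\|O\|\le1}\big|\ex{P_aO}_\beta-\ex{P_a}_\beta\ex O_\beta\big| .
\]
Lemma~\ref{LA1} thus gives $0\le I(x,Z\,|\,B)\le C\kappa(\{x\},Z\,|\,B)$. By Proposition~\ref{P},
\begin{equation}\label{Ibound}
\E[I(x,Z\,|\,B)]\le C\big((C/\gamma)^{d(x,Z)/2}+r_T\big).
\end{equation}

Enumerate $A=\{x_1,\dots,x_n\}$ and put $B_j=\{x_1,\dots,x_{j-1}\}$. Since $\psi_T$ is pure, $s_{A^c}(\emptyset)=\Ent(\rho_{T,A})$. Once the whole configuration on $A$ is fixed, the remaining state is pure, so $s_{A^c}(A)=0$. Hence
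\begin{equation}\label{chain}
\Ent(\rho_{T,A})=\sum_{j=1}^nI(x_j,A^c\,|\,B_j).
\end{equation}
A site at distance $r\geq1$ from $A^c$ lies within distance $r-1$ of a bond of $\partial A$. Therefore
\begin{equation}\label{layers}
\#\{x\in A:\ d(x,A^c)=r\}\le\Delta^{2r}|\partial A| .
\end{equation}
Inserting \eqref{Ibound} into \eqref{chain} and summing over $r\ge1$ proves Theorem~\ref{T1}.\qed

\section{Proof of Theorem~\ref{T3}}\label{S4}
From now on $\psi_0$ is a product state, and time is measured in units of $\gamma$. Thus $\ex\cdot_s$ and $\Cov_s$ refer to $\psi_{\gamma s}$. We often omit the subscript. For fixed $t\ge0$ we write
\[
\Av[U]=\int_t^{t+1}\E[U_s]\,ds .
\]
All bounds are uniform in $t$.

\subsection{Martingales from diagonal observables}
A diagonal observable $f$ satisfies $\cD f=0$, that is, it is harmonic for the noise. Its drift is still of order $\gamma$ on the new time scale. We remove this term by the usual perturbed test function method. In this section, constants may also depend on $|N|$ and $\|f\|$.

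\begin{lemma}\label{Lcorr}
Let $f$ be a real function of the coordinates in $N\subset S$. There are self-adjoint operators $f_1,f_2$ of norm at most $C$, acting within distance $2$ of $N$, such that $f^\gamma=f+\gamma^{-1}f_1+\gamma^{-2}f_2$ satisfies
\begin{equation}\label{fgamma}
d\ex{f^\gamma}_s=\big(\ex{\cG f}_s+O(\gamma^{-1})\big)\,ds+2\gamma\sum_y\Cov_s(f^\gamma,L_y)\,d\widetilde W_s(y).
\end{equation}
Here the $\widetilde W_s(y)=\gamma^{-1/2}W_{\gamma s}(y)$ are independent Brownian motions. The quadratic variation of $\ex{f^\gamma}$ over $[t,t+1]$ has mean at most $C$. If $f$ is an indicator, then $f_1=ff_1+f_1f$.
\end{lemma}
\begin{proof}
The map $\cD$ preserves supports and is invertible on the operators with zero diagonal. Its inverse there is bounded in terms of the size of the support. Put $f_1=-\cD^{-1}(i[H,f])$, that is,
\[
f_1(\sigma,\sigma')=\frac{2i\,H(\sigma,\sigma')\,(f(\sigma')-f(\sigma))}{|\sigma-\sigma'|^2}\qquad(\sigma\ne\sigma').
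\]
This formula gives the last assertion. It also shows that the diagonal of $i[H,f_1]$ is $\cG f$. Put $f_2=-\cD^{-1}(i[H,f_1]-\cG f)$. Then
\[
\gamma\big(i[H,f^\gamma]+\gamma\cD f^\gamma\big)=\cG f+\gamma^{-1}i[H,f_2],
\]
and \eqref{fgamma} follows from \eqref{obs}. The process $\ex{f^\gamma}$ and its drift are bounded by $C$. So the increment of its martingale part over $[t,t+1]$ is bounded by $C$, which gives the bound on the quadratic variation.
\end{proof}

As in \cite[Section 6]{KM}, the bound on the quadratic variation forces the process towards the absorbing set. We measure the distance from that set by
\[
\eta^N_s=1-\max_{\alpha\in E^N}\ex{P_\alpha}_s .
\]
\begin{lemma}\label{Leta}
We have $\Av[(\eta^N)^2]\le C\gamma^{-2}$.
\end{lemma}
\begin{proof}
Take $f=L_x$ in Lemma~\ref{Lcorr}, and keep only the term $y=x$ of the quadratic variation. Since $\Cov(f^\gamma,L_x)=\Cov(L_x,L_x)+O(\gamma^{-1})$, we get $\Av[\Cov(L_x,L_x)^2]\le C\gamma^{-2}$. The points of $E$ are at least one apart, so $\Cov(L_x,L_x)\ge\frac12\eta^{\{x\}}$. Finally, $\eta^N\le\sum_{x\in N}\eta^{\{x\}}$.
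\end{proof}

\subsection{Tightness and identification of the limit}
By \eqref{fgamma}, the processes $e^{-s}\ex{L_x^{\gamma_n}}_s$ have uniformly bounded conditional variation. By \cite[Theorem 4]{MZ}, their laws are relatively compact in $L^0$, and all limit points are carried by c\`adl\`ag paths. Since $m^n_s(x)=\ex{L_x^{\gamma_n}}_s+O(\gamma_n^{-1})$, the sequence $(m^n)$ is tight in $(L^0)^S$. Let $m$ be a limit point, with c\`adl\`ag coordinates.

The distance of $m^n_s(x)$ from $E$ is at most $C\eta_s^{\{x\}}$. By Lemma~\ref{Leta} and right continuity, $m$ takes its values in $E^S$. For the indicator $f$ of $\{\sigma(x)\ne\xi_0(x)\}$, \eqref{fgamma} gives $\E[\ex f_s]\le C(s+\gamma_n^{-1})$. Hence $m_0=\xi_0$.

Let $f$ depend on a finite set $N$. Extend $f$ and $\cG f$ to smooth functions of finitely many real variables. Then $\ex f_s=f(m^n_s)+O(\eta^N_s)$, and similarly for $\cG f$. For large $n$, the generator on $S_n$ agrees with $\cG$ on $f$. Let $g_1,\dots,g_k$ be bounded continuous functions of finitely many coordinates. By Lemmas~\ref{Lcorr} and~\ref{Leta},
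\[
\E\bigg[\Big(f(m^n_{s'})-f(m^n_s)-\int_s^{s'}\cG f(m^n_r)\,dr\Big)\prod_{j=1}^kg_j(m^n_{s_j})\bigg]\longrightarrow0
\]
locally in $L^1$, as a function of $s_1\le\dots\le s_k\le s\le s'$. Integrate the expression in square brackets against a bounded, compactly supported function of these times. The result is a bounded continuous functional of the uniformly bounded paths. So the same expectation for $m$ vanishes for almost all times, and by right continuity for all times. Thus $m$ solves the martingale problem for $\cG$ started at $\xi_0$, which is well-posed.\qed

\section{Proof of Theorem~\ref{T4}}\label{S5}
Call a process $U$ \emph{negligible} if $\Av[|U|]\le C\gamma^{-2}\log\gamma$. Fix a site $x$, let $N$ be the ball of radius $4$ about $x$, and write $\eta=\eta^N$. Put $g(p)=p\log(1/p)$. We first compute the mean of $g$ along the excursions. We then show that, up to negligible errors, the terms of \eqref{chain} are sums of such quantities.

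\subsection{Moment bounds for the excursions}
Fix distinct $\alpha,\alpha'\in E^N$ and put
\[
\delta=\alpha'-\alpha,\qquad f=P_{\alpha'},\qquad u=\ex{P_\alpha},\qquad p=\ex f,\qquad\vartheta=\gamma^{-1}\sqrt p+\gamma^{-2}.
\]
Note that $up\le u(1-u)\le\eta$. Since $f_1=ff_1+f_1f$ and $f$ commutes with $L_y$, both $\ex{f_1}$ and $\ex{f_1L_y}$ are $O(\sqrt p)$. Hence $\ex{f^\gamma}=p+O(\vartheta)$. We can therefore choose a constant $C_1$ such that $z=\ex{f^\gamma}+C_1\gamma^{-2}$ satisfies
\begin{equation}\label{z}
\tfrac12p+\gamma^{-2}\le z\le\tfrac32,\qquad z\le C(p+\gamma^{-2}),\qquad|z-p|\le C\vartheta,\qquad\vartheta\le Cz .
\end{equation}
The drift of $z$ is $\ex{\cG f}+O(\gamma^{-1})$. Its quadratic variation has density $4\gamma^2|b|^2=4\gamma^2\sum_yb_y^2$, where
\begin{equation}\label{b}
b_y=\Cov(f^\gamma,L_y)=\Cov(f,L_y)+O(\vartheta).
\end{equation}
For $y\in N$ we have $\Cov(f,L_y)=p(\alpha'(y)-\ex{L_y})=p\,\delta(y)+O(p(1-u))$. Thus
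\begin{equation}\label{bN}
\sum_{y\in N}b_y^2=|\delta|^2p^2+O\big(p^2(1-u)+z\vartheta\big).
\end{equation}
Apply It\^o's formula on $[t,t+1]$ to $z^{3/2}$, to $z\log z$ and to $z^{1/2}$. On the range of $z$ these functions are bounded, and their derivatives are $O(1)$, $O(\log\gamma)$ and $O(\gamma)$, respectively. This gives
\begin{equation}\label{occ}
\Av\big[z^{-1/2}|b|^2\big]\le\frac C{\gamma^2},\qquad
\Av\big[z^{-1}|b|^2\big]\le\frac{C\log\gamma}{\gamma^2},\qquad
\Av\big[z^{-3/2}|b|^2\big]\le\frac C\gamma .
\end{equation}

\begin{lemma}\label{Lneg}
The process $\eta$ is negligible, and $\Av[u\vartheta]\le C\gamma^{-2}$.
\end{lemma}
\begin{proof}
By \eqref{z} and \eqref{bN}, there are constants $c_2\in(0,\frac12)$ and $C_2$ such that $|b|^2\ge cz^2$ whenever $1-u\le c_2$ and $p\ge C_2\gamma^{-2}$. The last two bounds in \eqref{occ} therefore yield
\[
\Av\big[p\,\one_{\{1-u\le c_2\}}\big]\le C\gamma^{-2}\log\gamma,\qquad
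\Av\big[\sqrt p\,\one_{\{1-u\le c_2\}}\big]\le C\gamma^{-1}.
\]
Summing the first bound over all pairs $(\alpha,\alpha')$ shows that $\eta\one_{\{\eta\le c_2\}}$ is negligible. By Lemma~\ref{Leta}, so is $\eta\one_{\{\eta>c_2\}}$. Since $u\one_{\{1-u>c_2\}}\le\eta/c_2$, the second bound gives $\Av[u\sqrt p]\le C\gamma^{-1}$.
\end{proof}

\subsection{The entropy of the excursions}
\begin{proposition}\label{Pexc}
If $\alpha(x)\ne\alpha'(x)$, then
\[
\Av\big[\ex{P_\alpha}\,g(\ex{P_{\alpha'}})\big]
=\frac{(\log\gamma)^2}{\gamma^2\,|\alpha-\alpha'|^2}\,\Av\big[\ex{P_\alpha\,\cG P_{\alpha'}}\big]+O\Big(\frac{\log\gamma}{\gamma^2}\Big).
\]
\end{proposition}
\begin{proof}
\textbf{Step 1 (Drift against quadratic variation).}
Let $\ell(z)=\log(2/z)$ and $G(z)=\frac12\int_0^z\ell(r)^2dr$. On the range of $z$ we have $0<\ell\le C\log\gamma$ and $G\le C$, and $G''(z)=-\ell(z)/z$. Put $\tilde u=\ex{P_\alpha^\gamma}$, and apply It\^o's formula to $\tilde uG(z)$ on $[t,t+1]$.

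The boundary terms and the term with the drift of $\tilde u$ are bounded. The cross variation term is at most $\frac12\int G'(z)^2d[z]+\frac12\int d[\tilde u]$ in modulus. Its mean is bounded by \eqref{occ} and Lemma~\ref{Lcorr}, since $G'(z)^2\le Cz^{-1/2}$. Hence
\[
2\gamma^2\,\Av\big[\tilde u\,\ell(z)z^{-1}|b|^2\big]=\tfrac12\Av\big[\tilde u\,\ell(z)^2\ex{\cG f}\big]+O(1).
\]
By \eqref{occ}, replacing $\tilde u$ by $u$ costs $O(\gamma^{-1}\log^2\gamma)$. By \eqref{z},
\[
|\ell(z)-2\log\gamma|\le C(1+\gamma\sqrt p)=C\gamma^2\vartheta .
\]
By Lemma~\ref{Lneg}, replacing $\ell(z)^2$ by $4\log^2\gamma$ on the right therefore costs $O(\log\gamma)$. Finally, $u\ex{\cG f}=\ex{P_\alpha\cG f}+O(u(1-u))$. We obtain
\begin{equation}\label{balance}
\Av\big[u\,\ell(z)z^{-1}|b|^2\big]=\frac{(\log\gamma)^2}{\gamma^2}\Av\big[\ex{P_\alpha\cG f}\big]+O\Big(\frac{\log\gamma}{\gamma^2}\Big).
\end{equation}

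\textbf{Step 2 (The noise inside $N$).}
We have
\[
\ell(z)p^2/z=g(p)+O(p+\vartheta\log\gamma).
\]
Indeed, for $p\le\gamma^{-2}$ both $\ell(z)p^2/z$ and $g(p)$ are $O(\gamma^{-2}\log\gamma)$. For $p>\gamma^{-2}$, \eqref{z} gives $\ell(z)=\log(1/p)+O(1)$ and $p^2/z=p+O(\vartheta)$. Also $p\,\ell(z)\le C$. So by \eqref{bN},
\begin{equation}\label{inside}
u\,\ell(z)z^{-1}\sum_{y\in N}b_y^2=|\delta|^2\,u\,g(p)+O(\eta+u\vartheta\log\gamma).
\end{equation}
The error is negligible by Lemma~\ref{Lneg}.

\textbf{Step 3 (The noise outside $N$).}
It remains to show that $u\,\ell(z)z^{-1}\sum_{y\notin N}b_y^2$ is negligible. Let $X$ be the ball of radius $1$ about $x$. A jump of positive rate that changes $x$ changes nothing outside $X$. So if $\alpha$ and $\alpha'$ differ outside $X$, then $P_\alpha\cG f=0$, and the claim follows from \eqref{balance}.

Otherwise let $\beta$ be their common restriction to $N\setminus X$. For $y\notin N$,
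\[
\Cov(f,L_y)=p\big(\ex{L_y}_{\alpha'}-\ex{L_y}_\beta\big)+p\big(\ex{L_y}_\beta-\ex{L_y}\big).
\]
The first term is $p(\beta)$ times the covariance, given $\beta$, of $P_{\alpha'|_X}$ and $L_y$. Its modulus is thus at most $C\min(p,\kappa_y)$, where $\kappa_y=\kappa(X,\{y\}\,|\,N\setminus X)$. The second term is $O(p(1-u))$, because $p(\beta)\ge u$. By \eqref{z} and \eqref{b},
\[
u\,\ell(z)z^{-1}b_y^2\le C\big(\kappa_y\log\gamma+\eta+u\vartheta\log\gamma\big).
\]
Since $d(X,y)\ge4$, this is negligible by Proposition~\ref{P} and Lemma~\ref{Lneg}. We use this bound for the boundedly many $y\notin N$ with $d(x,y)\le14$.

For the other sites, recall that $f^\gamma$ acts on the ball of radius $6$ about $x$. Theorem~\ref{T2} gives $\E[b_y^2]\le C(C/\gamma)^{(d(x,y)-6)/2}$. The sum of these bounds over $d(x,y)>14$ is $O(\gamma^{-4})$, whereas $\ell(z)/z\le C\gamma^2\log\gamma$. This proves the claim, and the proposition follows from \eqref{balance} and \eqref{inside}.
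\end{proof}

\subsection{Reduction to local quantities}
\begin{lemma}\label{Lred}
Let $x\in A$ and $B\subset A\setminus\{x\}$. Let $\mathcal R$ be the set of pairs $(\alpha,\alpha')$ in $E^N$ that agree on $B\cap N$, differ at $x$, and differ somewhere on $N\setminus A$. Then
\[
I(x,A^c\,|\,B)-\sum_{(\alpha,\alpha')\in\mathcal R}\ex{P_\alpha}\,g(\ex{P_{\alpha'}})
\]
is negligible.
\end{lemma}
\begin{proof}
Let $\alpha^*$ maximize $\ex{P_\alpha}$ over $E^N$, and put $Z=N\setminus A$. Regard $\sigma$ as a random configuration with law $\ex{P_\sigma}$. Write $\Sh(B')$ for the Shannon entropy of $\sigma|_{B'}$, and $\Sh(x|B')=\Sh(B'\cup\{x\})-\Sh(B')$. Let
\[
I_{\rm cl}=\Sh(x\,|\,B)-\Sh(x\,|\,B\cup Z)
\]
be the conditional mutual information of $\sigma(x)$ and $\sigma|_Z$ given $\sigma|_B$.

\textbf{Step 1.}
For each $\beta\in E^B$, apply Lemma~\ref{LA2} to the ensemble $(p(a|\beta),\rho^{\beta a}_{A^c})_{a\in E}$. Take as projections those onto the configurations on $Z$. Let $\Pi_0$ be the one for $\alpha^*|_Z$, and let $a_0=\alpha^*(x)$. The error terms of that lemma have average at most $C\eta$ over $\beta$. By the chain rule, the Holevo quantities after measuring $Z$ have average $I_{\rm cl}+I(x,A^c\setminus N\,|\,B\cup Z)$. Hence
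\[
I_{\rm cl}\le I(x,A^c\,|\,B)\le I_{\rm cl}+I(x,A^c\setminus N\,|\,B\cup Z)+C\eta .
\]
The last two terms are negligible by \eqref{Ibound} and Lemma~\ref{Lneg}.

\textbf{Step 2.}
A measurement does not increase the Holevo quantity. So for every $B'\not\ni x$,
\[
0\le\Sh(x\,|\,B'\cap N)-\Sh(x\,|\,B')\le I(x,B'\setminus N\,|\,B'\cap N),
\]
which is negligible by \eqref{Ibound}. We may thus replace $B$ by $B\cap N$ in $I_{\rm cl}$.

\textbf{Step 3.}
For $p_1,\dots,p_k\ge0$ we have $0\le\sum_ig(p_i)-g(\sum_ip_i)\le(\log k)\sum_ip_i$. Also $g(p)\le1-p$. Hence, for $B'\subset N$,
\[
\Sh(B')=\sum_{\alpha'\in E^N:\ \alpha'|_{B'}\ne\alpha^*|_{B'}}g(\ex{P_{\alpha'}})+O(\eta).
\]
Applying this to the four sets involved, we get
\[
\Sh(x\,|\,B\cap N)-\Sh\big(x\,|\,(B\cap N)\cup Z\big)=\sum_{\alpha':\ (\alpha^*,\alpha')\in\mathcal R}g(\ex{P_{\alpha'}})+O(\eta).
\]
Since $|\ex{P_\alpha}-\one_{\{\alpha=\alpha^*\}}|\le\eta$, the lemma follows.
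\end{proof}

\paragraph{Proof of Theorem~\ref{T4}.}
By \eqref{Ibound} and \eqref{layers}, the sites with $d(x_j,A^c)\ge4$ contribute $O(\gamma^{-2}|\partial A|)$ to the mean of \eqref{chain}. There are at most $C|\partial A|$ other sites. For each of them, Lemma~\ref{Lred} and Proposition~\ref{Pexc} give
\[
\Av[I(x_j,A^c\,|\,B_j)]=\frac{(\log\gamma)^2}{\gamma^2}\Av[\ex{\Phi^j}]+O\Big(\frac{\log\gamma}{\gamma^2}\Big),
\qquad\Phi^j=\sum_{(\alpha,\alpha')\in\mathcal R}\frac{P_\alpha\,\cG P_{\alpha'}}{|\alpha-\alpha'|^2}.
\]
A jump that changes $x_j$ takes place inside the ball $N$ about $x_j$. So $\Phi^j(\sigma)$ is the sum of $c(\sigma,\sigma')/|\sigma-\sigma'|^2$ over the jumps that cross $\partial A$ and whose first changed site in $A$ is $x_j$. Every crossing jump is counted for exactly one $j$, and that $j$ has $d(x_j,A^c)=1$. Hence $\sum_j\Phi^j=\Phi_A$.\qed

\paragraph{Proof of Corollary~\ref{C5}.}
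Here $\Phi_A(\sigma)=J^2\sum_{\{x,y\}\in\partial A}\one_{\{\sigma(x)\ne\sigma(y)\}}$. By \eqref{obs}, the mean density matrix $\bar\rho$ solves $\dot{\bar\rho}=-i[H,\bar\rho]+\gamma\cD\bar\rho$ in the original time scale. Initially it is a function of $\sum_xL_x$, which is diagonal and commutes with $H$. So it is constant in time, and $\E[\ex{\Phi_A}]=2J^2\varrho(1-\varrho)|\partial A|$. Now average Theorem~\ref{T4} over the initial configuration.\qed

\appendix
\section{Properties of the Holevo quantity}
Let $(p_a,\rho_a)_{a\in E}$ be an ensemble of density matrices on a finite-dimensional space, with mean $\rho=\sum_ap_a\rho_a$. Write $\RE(\rho\|\tau)=\Tr\rho(\log\rho-\log\tau)$ for the relative entropy. The Holevo quantity of the ensemble is
\[
\chi=\Ent(\rho)-\sum_ap_a\Ent(\rho_a)=\min_\tau\sum_ap_a\RE(\rho_a\|\tau).
\]
The minimum is over density matrices and is attained at $\tau=\rho$. Measurements and partial traces do not increase $\chi$; see \cite{Wilde}. By the operator monotonicity of the logarithm, $\tau'\le k\tau$ implies $\RE(\cdot\|\tau)\le\RE(\cdot\|\tau')+\log k$. The constants in the next two lemmas do not depend on the dimension of the space.

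\begin{lemma}\label{LA1}
We have $\chi\le C\big(\sum_ap_a\|\rho_a-\rho\|_1\big)^{1/2}$.
\end{lemma}
\begin{proof}
The states $\sum_ap_a|a\rangle\langle a|\otimes\rho_a$ and $\sum_ap_a|a\rangle\langle a|\otimes\rho$ have trace distance $\varepsilon=\frac12\sum_ap_a\|\rho_a-\rho\|_1\le1$. Their conditional entropies of the first factor given the second differ by $\chi$. The Alicki--Fannes--Winter inequality \cite[Lemma 2]{Winter} bounds this difference by
\[
2\varepsilon\log q+(1+\varepsilon)\log(1+\varepsilon)-\varepsilon\log\varepsilon\le C\sqrt\varepsilon .\qedhere
\]
\end{proof}

\begin{lemma}\label{LA2}
Let $\Pi_0,\dots,\Pi_n$ be orthogonal projections with sum $1$, and put $\cP\tau=\sum_k\Pi_k\tau\Pi_k$. Let $\chi'$ be the Holevo quantity of $(p_a,\cP\rho_a)_{a\in E}$. There is a constant $C_n$, depending only on $n$, such that for every $a_0\in E$,
\[
\chi'\le\chi\le\chi'+C_n\big(1-p_{a_0}+\Tr\rho(1-\Pi_0)\big).
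\]
\end{lemma}
\begin{proof}
Only the upper bound needs proof. Put $\rho'=\sum_{k\ge1}\Pi_k\rho\Pi_k$, $r=\Tr\rho'=\Tr\rho(1-\Pi_0)$ and $\tau=(\rho+\rho')/(1+r)$. Since $\Pi_0=1-\sum_{k\ge1}\Pi_k$, the Cauchy--Schwarz inequality gives $\Pi_0\rho\Pi_0\le(n+1)(\rho+\rho')$. Hence $\cP\rho\le(2n+4)\tau$. In the same way, $\rho_a\le(n+1)\cP\rho_a$. For every $a$ with $p_a>0$ we therefore have
\begin{align*}
\RE(\rho_a\|\tau)&\le\RE(\rho_a\|\cP\rho)+\log(2n+4)\\
&=\RE(\cP\rho_a\|\cP\rho)+\RE(\rho_a\|\cP\rho_a)+\log(2n+4)
\le\RE(\cP\rho_a\|\cP\rho)+C_n .
\end{align*}
We use this for $a\ne a_0$. For $a_0$ we use $p_{a_0}\rho_{a_0}\le(1+r)\tau$, which gives
\[
p_{a_0}\RE(\rho_{a_0}\|\tau)\le p_{a_0}\log\frac{1+r}{p_{a_0}}\le r+1-p_{a_0}.
\]
The claim follows from $\chi\le\sum_ap_a\RE(\rho_a\|\tau)$.
\end{proof}

\end{document}
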